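\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ab}{a^{\frac{N-4}{2}}b}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The sharp exponent for a critical Kirchhoff problem]{The sharp exponent in the Brezis--Nirenberg problem for a Kirchhoff type equation in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Kirchhoff type equation with a critical term and a subcritical perturbation $\lambda f(x,u)$ on a bounded domain of $\R^N$, $N>4$. Above a known hyperbola in the plane of the Kirchhoff coefficients, there is no non-zero solution for small $\lambda$. We prove that on and below this hyperbola there are two positive solutions for every $\lambda>0$, provided $f(x,t)/t^{p-1}$ is non-decreasing for some $p\ge 2^*-4/N$. This exponent is optimal: for every smaller $p>2$ we construct a weighted power and a domain for which all non-zero solutions disappear on an interval of values of $\lambda$. For $p$ close to $2$ this happens even for the pure power.
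\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In Kirchhoff's model of a vibrating string \cite{K}, the tension depends on the elongation. Its stationary states solve Dirichlet problems in which the Laplacian is multiplied by the nonlocal coefficient $a+b\int_\Omega|\nabla u|^2dx$. When the right hand side has critical growth, this coefficient changes the way in which compactness is lost (see \cite{FF,F,HP}). In dimension $N>4$ the energy is coercive, and Palais--Smale sequences may concentrate even at negative levels.

We consider the problem
$$
(\mathcal P_\lambda)\qquad\left\{
\begin{array}{ll}
-\Big(a+b\displaystyle\int_\Omega|\nabla u|^2dx\Big)\Delta u=|u|^{2^*-2}u+\lambda f(x,u)&\hbox{in }\Omega,\\[2mm]
u=0&\hbox{on }\partial\Omega,
\end{array}\right.
$$
where $\Omega\subset\R^N$ is a bounded domain, $N>4$, $2^*=\frac{2N}{N-2}$ and $a,b,\lambda>0$. We write $\|u\|^2=\int_\Omega|\nabla u|^2$ and denote by $\|u\|_t$ the $L^t$ norm. With $F(x,t)=\int_0^tf(x,\tau)d\tau$, the energy functional on $H^1_0(\Omega)$ is
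$$
\Phi_\lambda(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\frac1{2^*}\|u\|_{2^*}^{2^*}-\lambda\int_\Omega F(x,u).
$$
Let $\Sp$ be the unit sphere of $\R^{N+1}$ and $S_N=\frac{N(N-2)}4|\Sp|^{2/N}$ the best Sobolev constant. Set
$$
C_1(N)=\frac{4(N-4)^{\frac{N-4}2}}{N^{\frac{N-2}2}S_N^{\frac N2}}\ <\ C_2(N)=\frac{2(N-4)^{\frac{N-4}2}}{(N-2)^{\frac{N-2}2}S_N^{\frac N2}}.
$$

Faraci and Silva \cite{FS}, continuing the work of Naimen and Shibata \cite{NS}, showed that the problem is governed by the position of $\ab$ relative to these constants. For $f(x,u)=|u|^{p-2}u$ with $2<p<2^*$, the following is known.
\begin{itemize}
\item[1)] There is $\lambda_0^*\ge0$, which vanishes exactly when $\ab\le C_1(N)$, such that $\Phi_\lambda$ has a non-zero global minimizer if and only if $\lambda\ge\lambda_0^*$. A non-zero local minimizer persists for $\lambda$ slightly below $\lambda_0^*$ \cite[Theorems 1.1, 1.2, 1.5, 1.6]{FS}. Anello \cite{A} later obtained global minimizers under weaker assumptions on $f$, $a$ and $b$.
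\item[2)] If $\ab>C_2(N)$, there is no non-zero solution for small $\lambda$, and there are two for $\lambda>\lambda_0^*-\varepsilon$ \cite[Theorems 1.1--1.4]{FS}.
\item[3)] If $\ab\le C_2(N)$, a solution of mountain pass or Nehari type has been found when $b$ is small \cite{HLW,NS}, when $\lambda$ is large \cite[Theorem 1.8]{FS}, and when $\ab<C_2(N)$ and $p>p_0(a,b)$ \cite[Theorem 1.7]{FS}. The exponent $p_0(a,b)$ tends to $2^*$ as $\ab\uparrow C_2(N)$, and \cite[Remark 4.1]{FS} explains why that method cannot cover all parameters.
\end{itemize}

This leaves a natural question: does $(\mathcal P_\lambda)$ have two positive solutions for every $\lambda>0$ whenever $\ab\le C_2(N)$? We show that the answer is decided by the exponent
$$
p_N=2^*-\frac4N=2+\frac8{N(N-2)}.
$$
Our assumptions on $f$, required for a.a.\ $x\in\Omega$, are:
\begin{itemize}
\item[$(\mathcal F_1)$] $f$ is a Carath\'eodory function, odd and $C^1$ in $t$, with $|\partial_tf(x,t)|\le c(1+|t|^{r-2})$ for some $c>0$ and $r\in(2,2^*)$;
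\item[$(\mathcal F_2)$] $f(x,t)>0$ for $t>0$, and $\operatorname{ess\,inf}f(\cdot,1)>0$;
\item[$(\mathcal F_3)$] for some $p\in(2,2^*)$, the function $t\mapsto f(x,t)/t^{p-1}$ is non-decreasing on $(0,\infty)$.
\end{itemize}
The model is
\begin{equation}\label{model}
f(x,u)=k(x)|u|^{p-2}u,\qquad k\in L^\infty(\Omega),\quad \operatorname{ess\,inf}k>0.
\end{equation}

Our main result needs no regularity of $\Omega$.

\begin{theor}\label{T1}
Assume $(\mathcal F_1)$--$(\mathcal F_3)$ with $p\ge p_N$. Then $(\mathcal P_\lambda)$ has two positive solutions for every $\lambda>0$ if and only if $\ab\le C_2(N)$. In that case, one solution $u_\lambda$ is a local minimizer of $\Phi_\lambda$, and the other, $v_\lambda$, satisfies $\Phi_\lambda(v_\lambda)>0$ and $\|v_\lambda\|<\|u_\lambda\|$.
\end{theor}

The ``only if'' part is due to \cite{FS}. The existence part removes the restrictions on $b$ and $\lambda$ in 3). It also continues the local minimizer of 1) from a neighborhood of $\lambda_0^*$ to all $\lambda>0$.

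Our second result shows that $p_N$ cannot be lowered. Below it, there may be no non-zero solution at all.

\begin{theor}\label{T2}
Let $2<p<p_N$. There exist a smooth bounded domain $\Omega$, a positive $k\in C^\infty(\overline\Omega)$ and $\varepsilon>0$ with the following property. For each $a>0$ there is a non-empty open interval $\Lambda\subset(0,\infty)$ such that $(\mathcal P_\lambda)$, with $f$ as in \eqref{model}, has only the zero solution whenever
$$
\lambda\in\Lambda\qquad\hbox{and}\qquad\ab>C_2(N)-\varepsilon.
$$
Moreover:
\begin{itemize}
\item[i)] if $p<2+\frac8{N^2-4}$, one can take $k\equiv1$;
\item[ii)] if $N=5$ and $p<\frac{25}{12}$, one can take $k\equiv1$ and $\Omega$ the unit ball.
\end{itemize}
\end{theor}

In particular, for the pure power the question has a negative answer in every dimension $N>4$ when $p$ is close to $2$. The next result shows that the failure is confined to the region between the two hyperbolas and, strictly below the upper one, to $\lambda$ away from zero.

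\begin{theor}\label{T3}
Let $f$ be as in \eqref{model}, with any $p\in(2,2^*)$. Then $(\mathcal P_\lambda)$ has two positive solutions, a local minimizer and a solution with positive energy, in each of the following cases:
\begin{itemize}
\item[i)] $\ab\le C_1(N)$ and $\lambda>0$ is arbitrary;
\item[ii)] $\ab<C_2(N)$ and $\lambda>0$ is sufficiently small.
\end{itemize}
\end{theor}

Solutions also exist for large $\lambda$ (Remark \ref{large}). Thus, in the examples of Theorem \ref{T2} with $C_2(N)-\varepsilon<\ab<C_2(N)$, the set of $\lambda>0$ for which a non-zero solution exists is disconnected.

\begin{rem}
The exponent $p_N$ is sharp in the class $(\mathcal F_1)$--$(\mathcal F_3)$, and already in the class \eqref{model}. For the single weight $k\equiv1$, we do not decide whether Theorem \ref{T1} holds when $2+\frac8{N^2-4}\le p<p_N$.
\end{rem}

The proofs freeze or truncate the nonlocal coefficient, a device that goes back at least to \cite{ACM,F}. The main new ingredient is a sharp bound for solutions of Morse index one of the frozen problem (Proposition \ref{key}). It comes from the center of mass argument that Hersch \cite{He}, Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI} used for eigenvalues. A different estimate for solutions of index one, aimed at normalized solutions, appears in \cite{CLY}. Our bound is saturated by constant solutions of an equation with a potential on the sphere, at a bifurcation value of the kind found in \cite{BVV}. To prove Theorem \ref{T2}, we imitate that potential by many small holes, following Cioranescu and Murat \cite{CM}.

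The paper is arranged as follows:
\begin{itemize}
\item Section \ref{S2} studies the frozen problem;
\item Section \ref{S3} proves Theorem \ref{T1};
\item Section \ref{S4} proves Theorems \ref{T3} and \ref{T2};
\item Appendices \ref{AA} and \ref{AB} contain a lemma on Morse indices and two compactness lemmas.
\end{itemize}

\section{Preliminary results}\label{S2}

Throughout, $(\mathcal F_1)$--$(\mathcal F_3)$ hold, $c$ and $C$ denote positive constants, and
$$
q=2^*,\qquad\ell=S_N^{N/2},\qquad s=N-\frac{(N-2)p}2=\frac{N(q-p)}q\in(0,2).
$$
Fix $\lambda>0$ and put $g(x,t)=(t^+)^{q-1}+\lambda f(x,t^+)$ and $G(u)=\int_\Omega\int_0^{u}g(x,t)\,dt\,dx$. By $(\mathcal F_3)$ we have $f(x,t)\le Ct^{p-1}$ on $[0,1]$, so $G$ is of class $C^2$. Also by $(\mathcal F_3)$, $pG(u)\le G'(u)u$ and $G(\tau u)\ge\tau^pG(u)$ for $\tau\ge1$. For $M>0$ define
$$
\Phi(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-G(u),\qquad J_M(u)=\frac M2\|u\|^2-G(u).
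$$
Non-zero critical points of these functionals are positive, by the maximum principle. Since $\Phi_\lambda(u)=\Phi(|u|)$, a positive local minimizer of $\Phi$ is a local minimizer of $\Phi_\lambda$. We shall use the relations
\begin{gather}
\Phi(u)=J_M(u)-\frac{(M-a)^2}{4b}+\frac{(a+b\|u\|^2-M)^2}{4b},\label{square}\\
J_{M'}(\tau u)\le\tau^pJ_M(u)\qquad\hbox{if }\tau\ge1\hbox{ and }M'\le\tau^{p-2}M.\label{scale}
\end{gather}

For $M\ge a$ let
$$
H(M)=\frac{M-a}{bM^{\frac{N-2}2}},\qquad\phi_0(M)=\frac\ell NM^{\frac N2}-\frac{(M-a)^2}{4b}.
$$
Note that $\phi_0'=\frac12M^{\frac{N-2}2}(\ell-H)$, and that $(M-a)^2M^{-N/2}$ is maximal at $M=\frac{Na}{N-4}$. An elementary computation then gives the following.

\begin{lem}\label{functions}
\begin{itemize}
\item[i)] $H$ increases up to $M_*=\frac{N-2}{N-4}a$ and then decreases to $0$. Its maximum is $\ell\,C_2(N)/(\ab)$.
\item[ii)] If $\ab\le C_2(N)$, then $\{H\ge\ell\}$ is an interval $[M_-,M_+]$, which is a point only in the case of equality. The function $\phi_0$ is positive and increasing on $[a,M_-]$, decreasing on $[M_-,M_+]$, and increasing afterwards. Moreover, $\phi_0(M_+)\le0$ if and only if $\ab\le C_1(N)$.
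\end{itemize}
\end{lem}

If $u^+\ne0$, the fiber map $t\mapsto J_M(tu)$ has a unique critical point in $(0,\infty)$, which is a non-degenerate maximum. Define
$$
\mathcal N_M=\{u\ne0:J_M'(u)u=0\},\qquad m(M)=\inf_{\mathcal N_M}J_M=\inf_{u^+\ne0}\max_{t>0}J_M(tu)>0.
$$
The next lemma is the classical theory of Brezis and Nirenberg \cite{BN}.

\begin{lem}\label{BN}
\begin{itemize}
\item[i)] Palais--Smale sequences of $J_M$ are bounded. If such a sequence $(u_n)$ has no convergent subsequence, then
$$\liminf J_M(u_n)\ge\tfrac\ell NM^{\frac N2}\qquad\hbox{and}\qquad\liminf\|u_n\|^2\ge\ell M^{\frac{N-2}2}.$$
\item[ii)] For each $T\ge a$ there is $v\ge0$, $v\neq0$, such that $\max_{t>0}J_M(tv)<\frac\ell NM^{N/2}$ for all $M\in[a,T]$.
\item[iii)] For $M\ge a$, the level $m(M)$ is attained by a positive critical point of $J_M$ of Morse index one, called a ground state.
\item[iv)] The function $m$ is continuous, and $m(M)\ge cM^{N/2}-C$.
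\end{itemize}
\end{lem}

\begin{proof}
i) Boundedness follows from $pG(u)\le G'(u)u$, and testing with $u_n^-$ gives $u_n^-\to0$. Along a subsequence $u_n\rightharpoonup u$, where $J_M'(u)=0$ and $J_M(u)\ge0$. By the Brezis--Lieb lemma, $z_n=u_n-u$ satisfies
$$
M\|z_n\|^2=\|z_n\|_q^q+o(1),\qquad J_M(u_n)=J_M(u)+\tfrac MN\|z_n\|^2+o(1).
$$
If no subsequence of $z_n$ tends to $0$, the Sobolev inequality gives $\liminf\|z_n\|^2\ge\ell M^{(N-2)/2}$.

ii) Let $v_\delta$ be the truncated Sobolev extremals of \cite{BN} at scale $\delta$, normalized by $\|v_\delta\|=1$. Then $\|v_\delta\|_q^q=S_N^{-q/2}+O(\delta^{N-2})$, and $v_\delta\ge c\delta^{-(N-2)/2}$ on a ball of radius $\delta$. For $M\in[a,T]$, the maximum point $t$ of $J_M(tv_\delta)$ stays in a fixed compact subset of $(0,\infty)$. Since $F(x,t)\ge ct^p$ for $t\ge2$, at that point $\int F(x,tv_\delta)\ge c\delta^s$. As $s<N-2$, for small $\delta$ we get
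$$
J_M(tv_\delta)<\tfrac M2t^2-\tfrac1qS_N^{-q/2}t^q\le\tfrac\ell NM^{N/2}.
$$

iii) The number $m(M)$ is the mountain pass level of $J_M$, so it is a critical value by i) and ii). At a minimizer on $\mathcal N_M$, the second derivative is non-negative on the tangent hyperplane and negative in the radial direction.

iv) By \eqref{scale}, $m(M)\le m(M')\le(M'/M)^{p/(p-2)}m(M)$ for $M'>M$. The lower bound follows from $G(u)\le C(1+\|u\|^q)$.
\end{proof}

The exponent $p_N$ enters through the following estimate. We use Hersch's lemma \cite{He,LY}: for every finite positive measure $\nu$ on $\Sp$ without atoms, there is a conformal diffeomorphism $\Theta$ of $\Sp$ with $\int\Theta\,d\nu=0$.

\begin{prop}\label{key}
Let $u$ be a positive critical point of $J_M$ of Morse index at most one, and set
$$
\alpha=\frac{\|u\|_q^q}{\ell M^{N/2}},\qquad\beta=\frac{\lambda\int_\Omega f(x,u)u}{\ell M^{N/2}}.
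$$
Then
\begin{equation}\label{hersch}
\|u\|^2=\ell M^{\frac{N-2}2}(\alpha+\beta)\qquad\hbox{and}\qquad\alpha+\frac{p-2}{p_N-2}\,\beta<1.
\end{equation}
In particular, if $p\ge p_N$, then $\|u\|^2<\ell M^{\frac{N-2}2}$.
\end{prop}

\begin{proof}
The equality is $J_M'(u)u=0$. Let $Q=J_M''(u)$ and $\mathcal W=\partial_tg(x,u)u^2-g(x,u)u\in L^1(\Omega)$. By $(\mathcal F_3)$,
$$
\mathcal W\ge(q-2)u^q+(p-2)\lambda f(x,u)u>0.
$$
For $\psi\in C^1(\R^N)$, testing the equation with $u\psi$ and with $u\psi^2$ gives
$$
Q(u,u\psi)=-\int_\Omega\mathcal W\psi,\qquad Q(u\psi,u\psi)=M\int_\Omega u^2|\nabla\psi|^2-\int_\Omega\mathcal W\psi^2.
$$
In particular $Q(u,u)<0$. Since the index is at most one, $Q(u\psi,u\psi)\ge0$ whenever $\int\mathcal W\psi=0$.

Hersch's lemma, composed with an inverse stereographic projection, provides an injective conformal map $\Psi:\R^N\to\Sp$ with $\int\mathcal W\Psi=0$. Take for $\psi$ each of the $N+1$ components of $\Psi$ and add the inequalities. Since $|\Psi|=1$ and $|\nabla\Psi|^2=N(\operatorname{Jac}\Psi)^{2/N}$, H\"older's inequality yields
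$$
\int_\Omega\mathcal W\le M\int_\Omega u^2|\nabla\Psi|^2\le MN|\Sp|^{2/N}\|u\|_q^2=(q-2)MS_N\|u\|_q^2.
$$
Dividing by $\ell M^{N/2}$, we obtain $(p-2)\beta\le(q-2)(\alpha^{2/q}-\alpha)$. As $\beta>0$, this forces $\alpha<1$. Strict concavity then gives $\alpha^{2/q}-\alpha<\frac2N(1-\alpha)$. Finally, $\frac2N(q-2)=p_N-2$.
\end{proof}

\section{Existence and non-existence results -- General case}\label{S3}

\subsection{Local minimizers}
For $M\ge a$ define
$$
\phi(M)=m(M)-\frac{(M-a)^2}{4b}.
$$
By Lemma \ref{BN}, $\phi$ is continuous, $\phi<\phi_0$, $\phi(a)>0$ and $\phi(M)\to\infty$ as $M\to\infty$.

If $z$ is a ground state of $J_{M_0}$, put
$$
\theta_z(M)=\max_{t>0}J_M(tz)-\frac{(M-a)^2}{4b}.
$$
The maximum point is a $C^1$ function of $M$ and equals $1$ at $M_0$. Therefore
\begin{equation}\label{touch}
\theta_z\ge\phi,\qquad\theta_z(M_0)=\phi(M_0),\qquad\theta_z'(M_0)=\frac{a+b\|z\|^2-M_0}{2b}.
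\end{equation}

\begin{prop}\label{locmin}
Suppose that $\phi(M_2)<\phi(M_1)$ for some $a\le M_1<M_2$. Then $\Phi$ has a positive local minimizer $z$ with $a+b\|z\|^2>M_1$ and $\Phi(z)\le\phi(M_2)$.
\end{prop}

\begin{proof}
The minimum of $\phi$ on $[M_1,\infty)$ is attained at some $M_0>M_1$. Let $z$ be a ground state of $J_{M_0}$. By \eqref{touch}, $M_0$ is a local minimum point of $\theta_z$. Hence $M_0=a+b\|z\|^2$, and \eqref{square} gives $\Phi(z)=\phi(M_0)$.

For $u$ close to $z$, the number $M(u)=G'(u)u/\|u\|^2$ is close to $M_0$, and $u\in\mathcal N_{M(u)}$. By \eqref{square},
$$
\Phi(u)\ge J_{M(u)}(u)-\frac{(M(u)-a)^2}{4b}\ge\phi(M(u))\ge\phi(M_0)=\Phi(z).\qedhere
$$
\end{proof}

\begin{rem}\label{large}
Since $m(2a)\to0$ as $\lambda\to\infty$, we have $\phi(2a)<0<\phi(a)$ for large $\lambda$. Proposition \ref{locmin} then recovers the known existence of a solution for large $\lambda$.
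\end{rem}

\subsection{Mountain pass type solutions}
Assume $\ab\le C_2(N)$. For $T\in[M_-,M_+]$ consider the truncated functional
$$
\Phi^T(u)=\max_{a\le M\le T}\Big\{J_M(u)-\frac{(M-a)^2}{4b}\Big\}.
$$
By \eqref{square}, the maximum is attained at $M=\min\{a+b\|u\|^2,T\}$. Thus $\Phi^T=\Phi$ where $a+b\|u\|^2\le T$, and $\Phi^T=J_T-\frac{(T-a)^2}{4b}$ elsewhere. The functional $\Phi^T$ is $C^1$, and its derivative at $u$ is $J_M'(u)$ for this value of $M$.

Take $v$ from Lemma \ref{BN} ii) for the interval $[a,M_+]$, and a positive multiple $u_*$ of $v$ with $J_{M_+}(u_*)<0$. Let $c(T)$ be the infimum of $\max_\gamma\Phi^T$ over all paths $\gamma$ from $0$ to $u_*$.

\begin{lem}\label{level}
The function $c$ is continuous on $[M_-,M_+]$, and
$$
c(T)\ge\max_{[a,T]}\phi>0,\qquad c(M_-)<\phi_0(M_-).
$$
\end{lem}

\begin{proof}
Let $M\in[a,T]$. We have $J_M'(u)u>0$ for small $u\ne0$, while $J_M'(u_*)u_*\le2J_M(u_*)<0$. So every path meets $\mathcal N_M$, and $c(T)\ge\phi(M)$. On the segment $[0,u_*]$, the choice of $v$ gives $\Phi^{M_-}<\max_{[a,M_-]}\phi_0=\phi_0(M_-)$.

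For the continuity, let $T<T'$ and $\tau=(T'/T)^{1/(p-2)}$. Given $M'\in[a,T']$, the number $M=\max\{a,M'T/T'\}$ lies in $[a,T]$ and satisfies $M\le M'\le\tau^{p-2}M$. Hence \eqref{scale} gives
$$
\Phi^{T'}(\tau u)\le\tau^p\Phi^T(u)+(\tau^p-1)\frac{(T-a)^2}{4b}.
$$
Replace a path $\gamma$ by $\tau\gamma$ followed by the segment from $\tau u_*$ to $u_*$, on which $\Phi^{T'}<0$. We obtain
$$
c(T)\le c(T')\le\tau^pc(T)+(\tau^p-1)\frac{(T-a)^2}{4b}.\qedhere
$$
\end{proof}

\begin{prop}\label{alternative}
If $c(T)<\phi_0(T)$, then at least one of the following holds:
\begin{itemize}
\item[i)] $(\mathcal P_\lambda)$ has a positive solution $v$ with $\Phi(v)=c(T)$ and $a+b\|v\|^2\le T$;
\item[ii)] $J_T$ has a positive critical point $z$ of Morse index at most one, with
$$
J_T(z)=c(T)+\frac{(T-a)^2}{4b}\qquad\hbox{and}\qquad\|z\|^2>T^{\frac{N-2}2}H(T).
$$
\end{itemize}
\end{prop}

\begin{proof}
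Let $(u_n)$ be a Palais--Smale sequence of $\Phi^T$ at level $c(T)$. It is bounded, because $\Phi^T-J_T$ is constant outside a ball. Along a subsequence, $\min\{a+b\|u_n\|^2,T\}\to M$. Then $(u_n)$ is a Palais--Smale sequence of $J_M$ at level $c(T)+\frac{(M-a)^2}{4b}$.

Suppose that it has no convergent subsequence. By Lemma \ref{BN} i), $c(T)\ge\phi_0(M)$ and $\liminf\|u_n\|^2\ge\ell M^{(N-2)/2}$. If $M<T$, the last inequality means that $H(M)\ge\ell$. So in every case $M\in[M_-,T]$, and $c(T)\ge\phi_0(M)\ge\phi_0(T)$, a contradiction.

Thus the Palais--Smale condition holds at the level $c(T)>0$, which is therefore critical. If some critical point at this level satisfies $a+b\|v\|^2\le T$, we have i). Otherwise $\Phi^T=J_T-\frac{(T-a)^2}{4b}$ near all of them, and Lemma \ref{hofer} gives ii).
\end{proof}

\subsection{The full range of parameters}

\begin{proof}[Proof of Theorem \ref{T1}]
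Assume $\ab\le C_2(N)$, let $\lambda>0$, and recall that $H(M_\pm)=\ell$.

By Proposition \ref{key}, a ground state $z$ of $J_{M_+}$ satisfies $\|z\|^2<\ell M_+^{(N-2)/2}=(M_+-a)/b$. By \eqref{touch}, $\phi(M)<\phi(M_+)$ for $M$ slightly larger than $M_+$. Proposition \ref{locmin} gives a positive local minimizer $u_\lambda$ with $a+b\|u_\lambda\|^2>M_+$.

By Lemma \ref{level}, Proposition \ref{alternative} applies with $T=M_-$. Its alternative ii) contradicts Proposition \ref{key}. So there is a positive solution $v_\lambda$ with $\Phi(v_\lambda)>0$ and $a+b\|v_\lambda\|^2\le M_-$.

Now assume $\ab>C_2(N)$. Then $H<\ell$, which gives $a+bt^2-S_N^{-q/2}t^{q-2}\ge c(1+t^2)$ for $t\ge0$. Testing the equation with a solution $u\ne0$ yields $c(1+\|u\|^2)\le C\lambda(1+\|u\|^2)$. This is impossible for small $\lambda$.
\end{proof}

\section{The weighted power $f(x,u)=k(x)|u|^{p-2}u$}\label{S4}

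\subsection{Two solutions for every exponent}

\begin{proof}[Proof of Theorem \ref{T3}]
In both cases there is $M_1\in[a,M_-]$ with
$$
\phi(M_1)>\phi_0(M_+).
$$
In case i), take $M_1=a$ and use Lemma \ref{functions}. In case ii), take $M_1=M_-$: by the Sobolev inequality, $\phi(M_-)\to\phi_0(M_-)>\phi_0(M_+)$ as $\lambda\to0$. Since $\phi(M_+)<\phi_0(M_+)$, Proposition \ref{locmin} gives a positive local minimizer with energy less than $\phi(M_1)$.

By Lemma \ref{level}, $c(M_-)<\phi_0(M_-)$ and $c(M_+)\ge\phi(M_1)>\phi_0(M_+)$. Let $T_0\in(M_-,M_+)$ be the first point where $c=\phi_0$. Suppose that alternative ii) of Proposition \ref{alternative} holds for every $T\in[M_-,T_0)$. Let $z_T$ be the corresponding critical point, and $\alpha_T,\beta_T$ the numbers of Proposition \ref{key}. Computing $J_T(z_T)-\frac12J_T'(z_T)z_T$, we find
$$
\alpha_T+\frac{N(p-2)}{2p}\beta_T=\frac{NJ_T(z_T)}{\ell T^{N/2}}\to1\qquad\hbox{as }T\uparrow T_0.
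$$
Since $\frac N{2p}<\frac{N(N-2)}8=\frac1{p_N-2}$, comparison with \eqref{hersch} gives $\beta_T\to0$ and $\alpha_T\to1$. But $\ell(\alpha_T+\beta_T)>H(T)\to H(T_0)>\ell$, a contradiction.

So alternative i) holds for some $T$. The solution it provides has energy $c(T)\ge\max\{\phi(a),\phi(M_1)\}$. This energy is positive and larger than that of the local minimizer.
\end{proof}

\subsection{An auxiliary problem on the sphere}\label{sphere}
On $\Sp$ let $L=-\Delta_\Sp+\frac{N(N-2)}4$, and let $\mathcal E$ be its quadratic form. We write $|x-z|$ for the distance in $\R^{N+1}$. The Green function of $L$ is $\Gamma(x,z)=\gamma|x-z|^{2-N}$ for a constant $\gamma>0$, and $\Gamma*\sigma$ denotes the potential of a function or measure $\sigma$. The Sobolev inequality reads $\mathcal E(v)\ge S_N\|v\|_q^2$. Its non-negative extremals with $\int v^q=\ell$ are
$$
U_\xi=c_0\Pi_\xi^{\frac{N-2}2},\qquad\Pi_\xi(x)=\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot x},\qquad|\xi|<1,\qquad c_0=\Big(\frac{N(N-2)}4\Big)^{\frac{N-2}4}.
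$$

Let $D$ be either $\Sp$ or an open hemisphere. Let $V\ge0$ be continuous with compact support in $D$, and let $\kappa\in C^1(\overline D)$ be positive. Consider
$$
(\mathcal R_\mu)\qquad Lv+Vv=v^{q-1}+\mu\kappa v^{p-1}\ \hbox{ in }D,\qquad v>0,\quad v\in H_0^1(D),
$$
and put $E(v)=\mathcal E(v)+\int Vv^2$. Let $\pi:\R^N\to\Sp$ be an inverse stereographic projection and $\varrho=2/(1+|x|^2)$. The function $w=\varrho^{(N-2)/2}v\circ\pi$ satisfies $\int|\nabla w|^2=\mathcal E(v)$ and
\begin{equation}\label{euclid}
-\Delta w+\varrho^2(V\circ\pi)w=w^{q-1}+\mu\varrho^s(\kappa\circ\pi)w^{p-1}.
\end{equation}

We need identities of Kazdan--Warner type \cite{KW}. For $e\in\Sp$ let
$$
X_e=e-(e\cdot x)x,\qquad Z_ev=X_e\cdot\nabla v-\tfrac{N-2}2(e\cdot x)v.
$$
Since $\operatorname{div}X_e=-N\,e\cdot x$, for Lipschitz $v\ge0$ vanishing outside $D$ and for $t>1$ we have
\begin{equation}\label{parts}
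\int\kappa v^{t-1}Z_ev=\frac1t\int\Big[\Big(N-\frac{(N-2)t}2\Big)(e\cdot x)\kappa-X_e\cdot\nabla\kappa\Big]v^t.
\end{equation}
Using $x\cdot z=1-\frac12|x-z|^2$, one computes
\begin{equation}\label{kernel}
Z_e\Gamma(\cdot,z)(x)=-(N-2)\gamma\,\frac{e\cdot(x-z)}{|x-z|^N}.
\end{equation}
This kernel is antisymmetric in $x$ and $z$. Hence, if $Lv=h-\sigma$ with $h$ bounded and $\sigma$ a finite measure, Fubini's theorem gives
\begin{equation}\label{KW}
\int h\,Z_ev=\int Z_e(\Gamma*h)\,d\sigma.
\end{equation}

The following two lemmas are proved in Appendix \ref{AB}.

\begin{lem}\label{dichotomy}
Let $v_n\in H^1(\Sp)\setminus\{0\}$ satisfy $v_n\ge0$, $Lv_n\le v_n^{q-1}+Cv_n^{p-1}$ weakly, and $\limsup\int v_n^q\le\ell$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $(v_n)$ is bounded in $L^\infty$ and converges, in $L^q$ and weakly in $H^1$, to some $v\ne0$.
\item[(b)] There are $\delta_n\to0$ and $y_n\to y$ such that
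$$v_n(x)\le C\delta_n^{\frac{N-2}2}(\delta_n+|x-y_n|)^{2-N}.$$
Moreover, $v_n\ge c\delta_n^{-(N-2)/2}$ on a subset of $\{|x-y_n|<\delta_n\}$ of measure at least $c\delta_n^N$.
\end{itemize}
\end{lem}

The lemma applies to solutions of $(\mathcal R_\mu)$ extended by zero. Since $N>4$, in case (b) we have
\begin{equation}\label{conc}
\int v_n^2\le C\delta_n^2,\qquad\int v_n^p\ge c\delta_n^s,\qquad\frac{v_n^p}{\int v_n^p}\rightharpoonup\hbox{the Dirac mass at }y.
\end{equation}

\begin{lem}\label{holes}
Let $I\subset(0,\infty)$ be a compact interval. Suppose that, for $\mu\in I$, problem $(\mathcal R_\mu)$ has no solution with $E(v)\le\ell$. Then there are $\eta>0$ and a finite union $K$ of disjoint closed caps in $D$ such that, for $\mu\in I$, the equation
$$Lv=v^{q-1}+\mu\kappa v^{p-1}\quad\hbox{in }D\setminus K$$
has no positive solution in $H_0^1(D\setminus K)$ with $\mathcal E(v)\le\ell+\eta$. The set $K$ is empty if and only if $V\equiv0$.
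\end{lem}

We now give three examples in which the hypothesis of Lemma \ref{holes} holds. Let $B$ be the unit ball of $\R^N$, so that $\pi(B)$ is a hemisphere.

\begin{prop}\label{examples}
In each of the following cases there are $0<\nu_1<\nu_2$ such that, for all small $\tau>0$ and all $\mu\in[\nu_1\tau,\nu_2\tau]$, problem $(\mathcal R_\mu)$ has no solution with $E(v)\le\ell$.
\begin{itemize}
\item[i)] $p<p_N$, $D=\Sp$, $V\equiv\tau$ and $\kappa\equiv1$.
\item[ii)] $p<2+\frac8{N^2-4}$, $D=\pi(B)$, and $V,\kappa$ are chosen so that \eqref{euclid} reads
$$
-\Delta w+V_\tau w=w^{q-1}+\mu w^{p-1}\ \hbox{ in }B,\qquad V_\tau=\big((1-|x|^2)^\vartheta-\tau\big)^+,
$$
where $\vartheta>0$ is small and fixed.
\item[iii)] $N=5$, $p<\frac{25}{12}$, $D$ and $\kappa$ are as in ii), and $V\equiv0$.
\end{itemize}
\end{prop}

\begin{proof}
The conditions on $p$ are equivalent, respectively, to
$$sq>4,\qquad sq>2p,\qquad sq>(N-2)p.$$
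In case i) choose $\nu_1<\nu_2$ with $\frac2s<\nu_1c_0^{p-2}<\nu_2c_0^{p-2}<\frac q2$. In the other cases take $\nu_1=1$ and $\nu_2=2$. In case ii), fix $\vartheta$ so that $sq>(2+\vartheta)p$.

Suppose that there are solutions $v_n$ with $E(v_n)\le\ell$, where $\tau_n\to0$ and $\mu_n/\tau_n\to\nu\in[\nu_1,\nu_2]$. We drop the index $n$ and set $P=\mu\int\kappa v^p$. Then $E=\int v^q+P$ and $P\to0$, while $E$ stays away from $0$ by the Sobolev inequality. Since $S_N\ge E^{2/N}$, we have $\mathcal E(v)\ge E^{2/N}(E-P)^{2/q}$. Therefore
\begin{equation}\label{deficit}
\int Vv^2\le\Big(\frac2q+o(1)\Big)P.
\end{equation}

\smallskip
i) By \eqref{KW} with $\sigma=0$, we have $\int Lv\,Z_ev=0$. So \eqref{parts} gives
\begin{equation}\label{balance}
\frac sp\,\frac\mu\tau\int(e\cdot x)v^p=\int(e\cdot x)v^2\qquad\hbox{for all }e\in\Sp.
\end{equation}
Taking $e=y$ and using \eqref{conc}, we exclude case (b) of Lemma \ref{dichotomy}. In case (a), the limit solves $Lv=v^{q-1}$ with $\int v^q\le\ell$. It is therefore a Sobolev extremal $U_\xi$.

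Suppose that $\xi\ne0$ and take $e=\xi/|\xi|$. Integration by parts gives
$$
\int(e\cdot x)\Pi_\xi^t=\frac tN\frac{|\xi|}{\sqrt{1-|\xi|^2}}\,\mathcal I(t+1),\qquad\hbox{where }\ \mathcal I(t)=\int\Pi_\xi^t\,\big(1-(e\cdot x)^2\big).
$$
Since $N-s=\frac{(N-2)p}2$, the limit of \eqref{balance} becomes
\begin{equation}\label{limit}
\frac s2\,\nu c_0^{p-2}\,\mathcal I(N+1-s)=\mathcal I(N-1).
\end{equation}
In the variable $\zeta=e\cdot x$ we have $\mathcal I(t)=C\int_{-1}^1\Pi_\xi^t(1-\zeta^2)^{N/2}d\zeta$. The substitution $\zeta\mapsto(|\xi|-\zeta)/(1-|\xi|\zeta)$ sends $\Pi_\xi$ to $1/\Pi_\xi$, and multiplies both $1-\zeta^2$ and $|d\zeta|$ by $\Pi_\xi^2$. Hence $\mathcal I(t)=\mathcal I(N+2-t)$.

The function $\mathcal I$ is also convex, so it is non-decreasing for $t\ge\frac{N+2}2$. In particular $\mathcal I(N+1-s)\ge\mathcal I(N-1)$, and \eqref{limit} contradicts $\nu c_0^{p-2}>\frac2s$.

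Thus $\xi=0$, and the limit is the constant $c_0$. Dividing \eqref{deficit} by $\tau$ and passing to the limit gives $\nu c_0^{p-2}\ge\frac q2$, again a contradiction.

\smallskip
ii) By \eqref{deficit}, $\int V_\tau w^2\to0$, so case (b) of Lemma \ref{dichotomy} occurs. We transfer its estimates to $w$ and regard $y$ as a point of $\overline B$. For a conformal vector field $X$, put $\chi=\frac1N\operatorname{div}X$. Multiplying the equation by $X\cdot\nabla w+\frac{N-2}2\chi w$ gives the Pohozaev identity
\begin{equation}\label{poh}
\frac sp\,\mu\int_B\chi w^p=\int_B\Big(\chi V_\tau+\frac12X\cdot\nabla V_\tau\Big)w^2+\frac12\int_{\partial B}|\nabla w|^2\,X\cdot x.
\end{equation}

If $y\in B$, take $X=x$, so that $X\cdot\nabla V_\tau\le0$. Near $\partial B$ we have $w\le C\delta^{(N-2)/2}$ and $|\Delta w|\le Cw$. By elliptic estimates, the boundary term is $O(\delta^{N-2})$. On the other hand $\int V_\tau w^2\ge c\delta^2$. Hence $\frac spP\le(1+o(1))\int V_\tau w^2$.

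If $y\in\partial B$, take $X=2(x\cdot y)x-(1+|x|^2)y$. This field is tangent to $\partial B$, and $\chi=2x\cdot y$. Where $V_\tau>0$ we have $X\cdot\nabla V_\tau=\vartheta\chi(V_\tau+\tau)$. By \eqref{conc}, $\tau\int w^2=o(P)$, and \eqref{poh} gives
$$\Big(\frac sp+o(1)\Big)P\le\Big(1+\frac\vartheta2\Big)\int V_\tau w^2.$$
In both cases \eqref{deficit} yields $sq\le(2+\vartheta)p$, a contradiction.

\smallskip
iii) By \cite{GNN}, $w$ is radial. Let $\omega=|\partial B|$ and $A=\int_B(w^{q-1}+\mu w^{p-1})$, so that $|\nabla w|=A/\omega$ on $\partial B$. Identity \eqref{poh}, with $X=x$ and no potential, reads $\frac spP=\frac{A^2}{2\omega}$. By H\"older's inequality, $\mu\int w^{p-1}\le C(\mu P)^{1/2}=o(A)$.

Put $t=\frac A{(N-2)\omega}$, so that $tA=\frac{2s}{(N-2)p}P$. In the spirit of \cite{BL}, let $\tilde w=w+t$ in $B$ and $\tilde w=t|x|^{2-N}$ outside $B$. Then
$$
\int_{\R^N}|\nabla\tilde w|^2=E+tA,\qquad\int_{\R^N}\tilde w^q\ge\int_B(w^q+qtw^{q-1})=E-P+(q+o(1))tA.
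$$
The Sobolev inequality and $S_N\ge E^{2/N}$ give $E+tA\ge E-\frac2qP+2tA+o(P)$. Hence $sq\le(N-2)p$, a contradiction.
\end{proof}

\subsection{Non-existence for $p<p_N$}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{holes} to the three cases of Proposition \ref{examples}, and project stereographically. In the first case, project from the center of one of the caps. For each small $\tau$ we obtain a smooth bounded domain $\Omega$, a weight $k$ and a number $\eta>0$ such that
\begin{equation}\label{local}
-\Delta w=|w|^{q-2}w+\mu k|w|^{p-2}w,\qquad w\in H_0^1(\Omega),
\end{equation}
has no positive solution with $\|w\|^2\le\ell+\eta$ when $\mu\in[\nu_1\tau,\nu_2\tau]$.

In the first case, $\Omega$ is a ball with finitely many holes and $k=\varrho^s$. In the second, $\Omega$ is $B$ with finitely many holes and $k\equiv1$. In the third, $\Omega=B$ and $k\equiv1$. In all cases $\|k\|_{N/s}$ is bounded independently of $\tau$.

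Fix $\nu_1<\nu'<\nu''<\nu_2$ and set $\Lambda=\big(\nu'\tau M_*^{s/2},\nu''\tau M_*^{s/2}\big)$. The quotient $H(M)/H(M_*)$ depends only on $M/a$. By Lemma \ref{functions}, there is $\zeta\in(0,\frac12)$, independent of $a$, $b$ and $\tau$, such that
\begin{equation}\label{window}
H(M)\ge(1-\zeta)H(M_*)\ \hbox{ and }\ \lambda\in\Lambda\quad\Longrightarrow\quad\lambda M^{-s/2}\in[\nu_1\tau,\nu_2\tau].
\end{equation}

Let $u\ne0$ solve $(\mathcal P_\lambda)$ with $\lambda\in\Lambda$, and put $M=a+b\|u\|^2$. Then $w=M^{-1/(q-2)}u$ solves \eqref{local}, with
$$
\mu=\lambda M^{-s/2}\le C\tau\qquad\hbox{and}\qquad\|w\|^2=H(M).
$$
Testing with $w^\pm$ gives $\|w^\pm\|^2\le S_N^{-q/2}\|w^\pm\|^q+C\tau\|w^\pm\|^p$. Here $C$ does not depend on $\tau$, $a$, $b$ or $u$. So we can fix $\tau$ so small that each non-zero part $w^\pm$ satisfies $\|w^\pm\|^2\ge(1-\frac\zeta2)\ell$. This fixes $\Omega$, $k$ and $\eta$.

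Now choose $\varepsilon>0$ so that $\ab>C_2(N)-\varepsilon$ implies
$$H(M_*)\le\min\big\{\ell+\eta,\ (1+\tfrac\zeta2)\ell\big\}.$$
Then $\|w\|^2<2(1-\frac\zeta2)\ell$. Hence $w$ does not change sign, and we may assume $w>0$. Moreover, $H(M)\ge(1-\frac\zeta2)\ell\ge(1-\zeta)H(M_*)$, so $\mu\in[\nu_1\tau,\nu_2\tau]$ by \eqref{window}. Since $\|w\|^2\le\ell+\eta$, this contradicts the choice of $\Omega$.
\end{proof}

\appendix

\section{The Morse index at a mountain pass level}\label{AA}

The following result is essentially due to Hofer \cite{Ho}. We include a proof because our functional is $C^2$ only near its critical set.

\begin{lem}\label{hofer}
Let $I$ be a $C^1$ functional on a Hilbert space. Let $c$ be its mountain pass level between $0$ and $u_*$, with $c>\max\{I(0),I(u_*)\}$. Suppose that $I$ satisfies the Palais--Smale condition at level $c$, and that it is $C^2$ near the set $K_c$ of critical points at that level. Then some point of $K_c$ has Morse index at most one.
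\end{lem}

\begin{proof}
Suppose not. Let $u\in K_c$, and let $Y$ be a plane on which $I''(u)$ is negative definite. Near $u$, the functional $I$ is concave in the directions of $Y$. For small $\rho$, and then small $\rho'$, we have $I<c$ on the connected set
$$\Sigma=\{u+v+w:\ v\in Y,\ \|v\|=\rho,\ w\in Y^\perp,\ \|w\|<\rho'\}.$$
Let $\mathcal U$ be the neighborhood of $u$ defined in the same way with $\|v\|<\rho$. By concavity, each point of $\mathcal U$ is joined to $\Sigma$ by a segment along which $I$ does not increase. So $\mathcal U\cap\{I<c\}$ lies in a single component of $\{I<c\}$, and $u$ belongs to the closure of this set.

It follows that each $u\in K_c$ determines a component of $\{I<c\}$, which is locally constant in $u$. Let $\mathcal C$ be the component containing $0$; by the definition of $c$, $u_*\notin\mathcal C$. The compact set $K_c$ splits into two compact sets, according to whether the associated component is $\mathcal C$ or not. They have disjoint open neighborhoods $\mathcal U^0$ and $\mathcal U^1$ with $\mathcal U^0\cap\{I<c\}\subset\mathcal C$ and $\mathcal U^1\cap\mathcal C=\emptyset$.

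The deformation lemma \cite[Lemma 2.3]{W}, applied to an almost optimal path, gives a path from $0$ to $u_*$ in $\{I<c\}\cup\mathcal U^0\cup\mathcal U^1$. But this set is the union of the disjoint open sets $\mathcal C\cup\mathcal U^0$ and $(\{I<c\}\setminus\mathcal C)\cup\mathcal U^1$. The first contains $0$ and the second contains $u_*$, a contradiction.
\end{proof}

\section{Concentration and perforation on the sphere}\label{AB}

We use the Brezis--Kato and Moser estimates \cite{BK} in the following form. Let $v_n\ge0$ be bounded in $H^1(\Sp)$ with $Lv_n\le a_nv_n$. If $(a_n)$ converges in $L^{N/2}$, then $(v_n)$ is bounded in every $L^t$ with $t<\infty$. If $(a_n)$ is bounded in some $L^t$ with $t>N/2$, then $(v_n)$ is bounded in $L^\infty$.

\begin{proof}[Proof of Lemma \ref{dichotomy}]
Testing with $v_n$ shows that $(v_n)$ is bounded in $H^1$ and that $\|v_n\|_q\ge c$. Assume $v_n\rightharpoonup v$ and $v_n\to v$ a.e.

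Suppose first that $v\ne0$. Testing with $z_n=(v_n-v)^+\rightharpoonup0$ gives
$$S_N\|z_n\|_q^2\le\mathcal E(z_n)\le\|z_n\|_q^q+o(1).$$
By the Brezis--Lieb lemma, $\limsup\|z_n\|_q^q<\ell$, so $z_n\to0$ in $L^q$. Also $(v_n-v)^-\le v$, so $v_n\to v$ in $L^q$. The estimates above, with $a_n=v_n^{q-2}+Cv_n^{p-2}$, give (a).

Suppose now that $v=0$. Then $S_N\|v_n\|_q^2\le\mathcal E(v_n)\le\|v_n\|_q^q+o(1)$, so both $\mathcal E(v_n)$ and $\|v_n\|_q^q$ tend to $\ell$. By Lions' theorem \cite{L}, sequences that are minimizing for the Sobolev inequality approach the set of extremals. Thus $\mathcal E(v_n-U_n)\to0$, where $U_n=U_{\xi_n}$ and $|\xi_n|\to1$. Put $y_n=\xi_n/|\xi_n|$ and $\delta_n=(1-|\xi_n|)^{1/2}$. Then $U_n$ is comparable to $\delta_n^{(N-2)/2}(\delta_n+|x-y_n|)^{2-N}$. The lower bound in (b) follows from $\|v_n-U_n\|_q\to0$.

For the upper bound, choose conformal maps $\Theta_n$ of $\Sp$ with $(U_n\circ\Theta_n)(\operatorname{Jac}\Theta_n)^{1/q}=c_0$. The functions $\hat v_n=c_0(v_n/U_n)\circ\Theta_n$ converge to $c_0$ in $H^1$ and satisfy
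$$
L\hat v_n\le\big(\hat v_n^{q-2}+Ck_n\hat v_n^{p-2}\big)\hat v_n,\qquad k_n=U_n^{p-q}\circ\Theta_n.
$$
Changing variables, we find that $\int k_n^{N/s}$ is constant and that
$$\int(k_n\hat v_n^{p-2})^{N/2}=C\int v_n^{(p-2)N/2}\to0.$$
Hence $(\hat v_n)$ is bounded in every $L^t$. Since $N/s>N/2$, it is then bounded in $L^\infty$. This means that $v_n\le CU_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holes}]
For small $\epsilon>0$, take a maximal set $\{x_j\}\subset\Sp$ of points at mutual distance at least $\epsilon$. The corresponding Voronoi cells $Q_j$ satisfy $Q_j\subset\{|x-x_j|\le\epsilon\}$. Whenever $\int_{Q_j}V>0$, put
$$
K_j=\{|x-x_j|\le\rho_j\},\qquad\rho_j^{N-2}=\gamma\int_{Q_j}V.
$$
Since $\rho_j\le C\epsilon^{N/(N-2)}$, these caps are disjoint and lie in a fixed compact subset of $D$. Let $K$ be their union.

If the lemma fails, there are $\epsilon_n\to0$, $\mu_n\to\mu\in I$ and positive solutions $v_n$ in the perforated domains with $\limsup\mathcal E(v_n)\le\ell$. Extended by zero, $v_n$ is Lipschitz and satisfies
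$$
Lv_n=h_n-\sigma_n\ \hbox{ on }\Sp,\qquad h_n=v_n^{q-1}+\mu_n\kappa v_n^{p-1}.
$$
Here $\sigma_n=|\nabla v_n|\,dS\ge0$ is carried by the boundary of the perforated domain. Integrating the equation, we see that its mass satisfies $|\sigma_n|\le\int h_n$.

Let $W_n=\Gamma*h_n$, and let $\sigma_{n,j}$ be the part of $\sigma_n$ on $\partial K_j$. The function $v_n=W_n-\Gamma*\sigma_n$ vanishes at $x_j$, and $\Gamma*\sigma_{n,j}(x_j)=\gamma\rho_j^{2-N}|\sigma_{n,j}|$. Therefore
\begin{equation}\label{mass}
|\sigma_{n,j}|=\big[W_n(x_j)-\Gamma*(\sigma_n-\sigma_{n,j})(x_j)\big]\int_{Q_j}V\le W_n(x_j)\int_{Q_j}V.
\end{equation}
We rule out the two cases of Lemma \ref{dichotomy}.

\smallskip
\emph{Case (a).} Here $W_n\to W=\Gamma*(v^{q-1}+\mu\kappa v^{p-1})$ uniformly, and $|\sigma_{n,j}|\le C\epsilon_n^N$. Along a subsequence $\sigma_n\rightharpoonup\sigma$, and $\sigma$ has bounded density in $D$. So $v=W-\Gamma*\sigma$ is continuous in $D$.

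The caps within distance $\rho$ of $x_j$ contribute $O(\rho^2)$ to $\Gamma*(\sigma_n-\sigma_{n,j})(x_j)$, uniformly in $n$ and $j$. The remaining part converges by the weak convergence of $\sigma_n$. Hence \eqref{mass} gives
$$|\sigma_{n,j}|=\big(v(x_j)+o(1)\big)\int_{Q_j}V\qquad\hbox{uniformly in }j.$$
It follows that $\sigma=Vv\,dx$ in $D$. So $v$ solves $(\mathcal R_\mu)$, and $E(v)=\lim\int h_nv_n\le\ell$, contrary to the hypothesis.

\smallskip
\emph{Case (b).} Drop the index on $\delta_n$ and put $d(x)=\delta+|x-y_n|$. Since $2-s=\frac{(N-2)(p-2)}2\in(0,2)$ and $\delta\le d\le3$, the bound on $v_n$ gives
$$h_n\le C\delta^{\frac{N-2}2}\,\delta^{2-s}d^{-N-(2-s)}.$$
The standard convolution estimates then yield
\begin{equation}\label{Wn}
|\sigma_n|\le C\delta^{\frac{N-2}2},\qquad W_n+d\,|\nabla W_n|\le C\delta^{\frac{N-2}2}d^{2-N}.
\end{equation}
For any sequence $e=e_n\to y$, formulas \eqref{parts} and \eqref{conc} give
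\begin{equation}\label{lower}
\int h_nZ_ev_n=\frac{\mu_n}p\int\big[s(e\cdot x)\kappa-X_e\cdot\nabla\kappa\big]v_n^p\ge c\delta^s.
\end{equation}
We show that, for a suitable choice of $e$, the left hand side is at most $C\delta^2$. Since $s<2$, this will be a contradiction.

Suppose that $y\in D$. Let $e$ be a point of $\{x_j\}$ nearest to $y_n$. By \eqref{KW}, we must estimate $\int Z_eW_n\,d\sigma_n$, which has three parts.
\begin{itemize}
\item The cap centered at $e$, if there is one, gives a non-positive contribution. Indeed, $e\cdot(x-z)\ge0$ for $x$ on its boundary and $z$ outside it, so $Z_eW_n(x)\le0$ by \eqref{kernel}.
\item The boundary $\partial D$, if there is one, contributes $O(\delta^{N-2})$, by \eqref{Wn}.
\item For $x_j\ne e$ we have $|x_j-y_n|\ge\frac12|x_j-e|\ge\frac12\epsilon_n$. So on $K_j$ the function $d$ is comparable to $d(x_j)$, and $|X_e|\le|x-e|\le Cd(x_j)$. Also $d\le3d(x_j)$ on $Q_j$. By \eqref{mass} and \eqref{Wn}, these caps contribute at most
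$$
C\delta^{N-2}\sum_{x_j\ne e}|Q_j|\,d(x_j)^{4-2N}\le C\delta^{N-2}\int_\Sp d^{4-2N}\le C\delta^2.
$$
\end{itemize}
This contradicts \eqref{lower}.

Suppose finally that $D$ is a hemisphere and $y\in\partial D$. Take $e=y$. Extend $v_n$, $h_n$ and the restriction of $\sigma_n$ to $D$ by odd reflection across $\partial D$, and denote the extensions by a bar. Then $L\bar v_n=\bar h_n-\bar\sigma_n$ on $\Sp$. The operator $Z_e$ commutes with the reflection, so \eqref{KW} gives
$$
2\int h_nZ_ev_n=\int Z_e(\Gamma*\bar h_n)\,d\bar\sigma_n.
$$
The support of $\bar\sigma_n$ stays at a fixed distance from $y$. By \eqref{Wn}, the right hand side is $O(\delta^{N-2})$, which again contradicts \eqref{lower}.
\end{proof}

\end{document}
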